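\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\newcommand{\co}{\colon}
\newcommand{\Vol}{\mathop{\rm Vol}\nolimits}
\newcommand{\mass}{\mathop{\rm mass}\nolimits}

\begin{document}

\title{Forcing large fibers in Morse $2$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find a tower of closed hyperbolic $4$-manifolds on which every Morse $2$-function, to any surface, has a fiber whose genus is at least a fixed multiple of the volume. For every closed negatively curved $4$-manifold we also give a lower bound which is exponential in the injectivity radius.
\end{abstract}

\noindent{\small {\bf Keywords:} Morse $2$-function, broken fibration, $4$-manifold, waist, expander}

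\bigskip

Let $f \co X \to \Sigma$ be a smooth map from a $4$-manifold to a surface, both closed, connected and oriented. We call $f$ a {\em Morse $2$-function} if it is stable, as a generic map is. Each critical point is then a fold $(t,\pm x^2 \pm y^2 \pm z^2)$ or a cusp $(t, x^3+tx \pm y^2 \pm z^2)$, and no fiber contains more than two critical points. Gay and Kirby showed that a map to $S^2$ can be arranged to have connected fibers and no definite folds~\cite{gk1}. They also showed how, under mild conditions, to rebuild $X$ from the fold curves in $\Sigma$ together with curves drawn on the fibers~\cite{gk}.

The complexity of $X$ is thus shared between the fold curves and the fibers. The fold curves can always be reduced to a single embedded circle with cusps, at the price of raising the genus (see~\cite{baykursaeki}). This paper is about the opposite trade. If the fold curves may be as complicated as we like, how simple can the fibers be made? Might one genus be enough for all $4$-manifolds?

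We allow definite folds and disconnected fibers. The {\em genus} of a disconnected surface is the sum of the genera of its components, and $g(f)$ is the largest genus of a regular fiber of $f$.

\begin{theorem} \label{T:Linear}
There are a closed oriented hyperbolic $4$-manifold $M$, a tower of connected finite covers $M_i \to M$ with $\Vol(M_i) \to \infty$, and a constant $c>0$, such that
\[ g(f) \geq c \Vol(M_i) \]
for every surface $\Sigma$ and every Morse $2$-function $f \co M_i \to \Sigma$. The same inequality holds for every Morse $2$-function $f \co X \to \Sigma$ whenever $X$ admits a map of nonzero degree to $M_i$.
\end{theorem}

\begin{remark}
The order of growth is the best possible. Lift a fixed Morse $2$-function on $M$ to a $d$-sheeted cover and perturb it slightly. A fiber of the result consists of a $d$-sheeted cover of a surface of bounded complexity and at most $2d$ pieces of fibers of the local models, so its genus is $O(d)$. On the $M_i$, then, no choice of base and no choice of fold curves improves on this lift by more than a constant factor.
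\end{remark}

\begin{remark}
In particular, diagrams as in~\cite{gk} with fibers of bounded genus cannot describe all $4$-manifolds, even up to homotopy equivalence and connected sum with arbitrary $4$-manifolds. The theorem applies equally to broken Lefschetz fibrations, achiral or not and over any base, since wrinkling the Lefschetz points raises the largest genus by at most one~\cite{lekili}.
\end{remark}

\begin{remark}
For maps from hyperbolic $3$-manifolds to $\R$, linear bounds in expanding families of covers are due to Lackenby~\cite{lackenby} (for Heegaard surfaces) and Gromov~\cite{gromov1}. Gromov's papers~\cite{gromov1,gromov2} raise the general problem of forcing complicated fibers over targets of higher dimension. Over $\R^2$, Bader and Sauer~\cite{badersauer} proved a linear bound for the {\em volume} of a fiber in covers of manifolds with Kazhdan fundamental group, a class which contains no real hyperbolic manifolds. Fr\k{a}czyk and Lowe~\cite{fl} bound volumes and fundamental groups of fibers for certain locally symmetric spaces of high dimension. Freedman and Hillman~\cite{fh} use cohomological dimension to force large fibers in projections of codimension two knots. We know of no earlier lower bound for $g(f)$ which allows arbitrary fold curves and grows with the volume.
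\end{remark}

The tower in Theorem~\ref{T:Linear} is specially chosen. The next theorem applies to every negatively curved manifold. It is the $4$-dimensional counterpart of the bound of Bachman, Cooper and White for Heegaard genus~\cite{bcw}.

\begin{theorem} \label{T:Ball}
There is a universal constant $c>0$ with the following property. Let $M$ be a closed oriented $4$-manifold with sectional curvature $\leq -1$, whose injectivity radius at some point is at least $R$. If $X$ admits a map of nonzero degree to $M$, then every Morse $2$-function $f \co X \to \Sigma$ satisfies
\[ g(f) + 8 \geq c\, e^R. \]
\end{theorem}

It helps to recall first how a lower bound for the Heegaard genus of a hyperbolic $3$-manifold is proved. There are two steps:
\begin{enumerate}
\item the level surfaces are homotoped, all at once, until each has area bounded in terms of its genus, and
\item some level surface cuts the volume in half, and so has large area by an isoperimetric inequality.
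\end{enumerate}

For the first step we need to straighten a $2$-parameter family of surfaces, some of them singular. We use piecewise geodesic surfaces, following Thurston. If a spanning tree of a finely triangulated surface is mapped to a point, then the number of triangles which still have any area is bounded by the genus alone. The same holds for a spanning forest with a bounded number of trees. Such forests pull back well from singular fibers to nearby fibers, and they can be varied in $2$-parameter families because they are independent sets of a matroid.

For the second step we use Gromov's filling argument~\cite{gromov2} (see also~\cite{dkw}). It needs isoperimetric inequalities in two consecutive dimensions, which are not known for any tower of hyperbolic $4$-manifolds. But its conclusion passes upward through maps of nonzero degree. So we will straighten in a hyperbolic manifold and do the filling in a Ramanujan complex.

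We now carry out the first step. Fix a Morse $2$-function $f \co X \to \Sigma$ and a continuous map $\phi \co X \to M$, where $M$ is a closed oriented $4$-manifold with sectional curvature $\leq -1$.

Proper stable maps can be triangulated~\cite{verona,shiota}. Choose triangulations of $X$ and $\Sigma$ which make $f$ simplicial, and order the vertices of $X$. If $s$ is a simplex of $X$ and $v$ is a vertex of $f(s)$, let $s_v$ be the face $s \cap f^{-1}(v)$. For each simplex $\sigma$ of $\Sigma$ put
\[ F_\sigma = \bigcup_{f(s) = \sigma} \ \prod_{v \in \sigma} s_v. \]
Triangulate each product by the chains in the product order, so that every simplex of $F_\sigma$ has ordered vertices. When $\tau$ is a face of $\sigma$, forgetting coordinates gives a simplicial, weakly order preserving map $p \co F_\sigma \to F_\tau$. These maps are compatible with composition.

If $y \in \sigma$ has barycentric coordinates $y_v$, define $q_y \co F_\sigma \to f^{-1}(y)$ by $q_y(x) = \sum y_v x_v$. This is a homeomorphism when $y$ is interior to $\sigma$. It exhibits $X$ as the union of the products $\sigma \times F_\sigma$, with $(y,x)$ identified with $(y,p(x))$ for $y \in \tau$. Each $F_\sigma$ has dimension at most $2$. If $\sigma$ is a triangle, its interior contains a regular value, so $F_\sigma$ is a closed oriented surface, possibly empty, of genus at most $g(f)$.

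A {\em spanning graph} in $F_\sigma$ is a subgraph $T$ of the $1$-skeleton which contains all the vertices. Its {\em defect} is $b_0(T) - b_0(F_\sigma)$.

\begin{lemma} \label{L:Pullback}
If $T \subset F_\tau$ is a spanning graph of defect at most $k$, then the $1$-skeleton of $p^{-1}(T) \subset F_\sigma$ is a spanning graph of defect at most $k+6$.
\end{lemma}

\begin{proof}
Identify $F_\tau$ with the fiber over an interior point $y_0$ of $\tau$. Let $S$ be the set of critical points in this fiber, so that $|S| \leq 2$. By the local models, each $x \in F_\tau$ has arbitrarily small neighborhoods $N$ in $X$ with the following property for all $y$ close to $y_0$. The set $N \cap f^{-1}(y)$ is nonempty and connected if $x \notin S$, and has at most two components if $x \in S$.

We claim that the same is true of $p^{-1}(x)$. Take disjoint open neighborhoods $O_1, \ldots, O_r$ of its components, and take $N$ so small that $p^{-1}(\overline N \cap F_\tau) \subset \bigcup O_j$. As an interior point $y$ of $\sigma$ tends to $y_0$, the maps $q_y$ converge uniformly to $p$. So eventually
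\[ p^{-1}(x) \subset q_y^{-1}(N) \subset O_1 \cup \cdots \cup O_r. \]
Thus $N \cap f^{-1}(y)$ has at least $r$ components, and is empty if $r=0$. This proves the claim. In particular $p^{-1}(S)$ has at most four components.

Now let $L$ be any subcomplex of $F_\tau$. A component of $L$ which misses $S$ has nonempty connected preimage, because $p$ is a closed map with nonempty connected fibers there. Conversely, suppose that a component $C$ of $p^{-1}(L)$ misses $p^{-1}(S)$. Then $C$ is a union of fibers of $p$, and $L$ is the disjoint union of the closed sets $p(C)$ and $p(p^{-1}(L) \setminus C) \cup (S \cap L)$. So $p(C)$ is a component of $L$ which misses $S$. It follows that
\[ b_0(L) - 2 \leq b_0(p^{-1}(L)) \leq b_0(L) + 4. \]
Apply the upper bound to $L=T$ and the lower bound to $L = F_\tau$.
\end{proof}

Let $\widetilde M$ be the universal cover of $M$, and let $\widetilde X \to X$ be its pullback under $\phi$. This induces a $\pi_1(M)$-covering $\sigma \times \widetilde F_\sigma$ of each $\sigma \times F_\sigma$. It also induces equivariant lifts $\tilde p \co \widetilde F_\sigma \to \widetilde F_\tau$, compatible with composition.

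A {\em placement} of $F_\sigma$ is an equivariant map $u$ from the vertices of $\widetilde F_\sigma$ to $\widetilde M$. It {\em collapses} an edge of $F_\sigma$ if the two ends of a lift of that edge have the same image. The {\em defect} of $u$ is the defect of the spanning graph formed by the collapsed edges. Every forest is collapsed by some placement, since the covering is trivial over it.

A placement extends to a map $h_u \co F_\sigma \to M$. Edges are sent to geodesics at constant speed. A triangle with ordered vertices $x_0,x_1,x_2$ is sent to the geodesic cone from $u(x_2)$ over the geodesic $[u(x_0),u(x_1)]$, again at constant speed. This construction is locally Lipschitz in the point and the placement together. It is also compatible with order preserving degeneracies of simplices, so
\begin{equation} \label{E:Natural}
h_{u \circ \tilde p} = h_u \circ p.
\end{equation}
Areas of maps will always be counted with multiplicity.

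\begin{lemma} \label{L:Area}
If $\sigma$ is a triangle and $u$ is a placement of $F_\sigma$ of defect at most $k$, then $h_u$ has area at most $\pi(4g(f) + 2k)$.
\end{lemma}

\begin{proof}
A geodesic cone triangle is a ruled surface with geodesic sides, and so has area at most $\pi$ by Gauss--Bonnet (see~\cite{iy}). If one of its edges is collapsed then its image lies in a geodesic and it has no area. So we must count the triangles with no collapsed edge.

Consider one component of $F_\sigma$. Suppose that it has genus $\gamma$, that the collapsed graph has $r$ components in it, and that it contains $n > 0$ triangles with no collapsed edge. Choose a spanning tree in each of these $r$ components and contract it to a point. This does not change the surface. Remove the $r$ points, and cut along the uncollapsed edges, which are now disjoint properly embedded arcs. If a resulting piece $W$ has $s(W)$ sides, then
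\[ \sum_W \Bigl( \chi(W) - \tfrac12 s(W) \Bigr) = 2 - 2\gamma - r. \]
Every piece has at least one side. No piece is a disk with exactly one side, for that side would be a null-homotopic loop in the contracted surface and would therefore be collapsed by $u$. So every term of the sum is at most $0$. Each of our $n$ triangles is a piece and contributes $-\frac12$. Hence $n \leq 4\gamma - 4 + 2r \leq 4\gamma + 2(r-1)$. Now add over the components of $F_\sigma$.
\end{proof}

To vary placements in families, let $G_k(\sigma)$ be the following simplicial complex. Its vertices are the placements of $F_\sigma$ of defect at most $k$. A finite set of them spans a simplex if the edges collapsed by all of them form a spanning graph of defect at most $k$. By Lemma~\ref{L:Pullback}, composition with $\tilde p$ is a simplicial map
\[ p^* \co G_k(\tau) \to G_{k+6}(\sigma). \]

\begin{lemma} \label{L:Connected}
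For $j=0,1$, every map $\alpha \co S^j \to G_k(\sigma)$ is null-homotopic in $G_{k+2}(\sigma)$.
\end{lemma}

\begin{proof}
We use three standard facts, all of which can be found in~\cite{bjorner}. The complex of independent sets of a matroid is shellable. If one selects $r$ ranks from the face poset of a pure shellable complex, the resulting order complex is $(r-2)$-connected. Finally there is the carrier lemma: a map carried by a sufficiently connected carrier exists, and two maps carried by one contractible carrier are homotopic.

For a spanning graph $T$ of defect at most $k$, let $Q(T)$ be the order complex of the poset of spanning forests $U \subset T$ of defect at most $k+2$. The forests in $T$ are the independent sets of a matroid. The maximal ones have the same defect as $T$, and deleting an edge raises the defect by one. So our poset either has the edgeless forest as a least element, or consists of the top $r \geq 3$ ranks of the face poset. In both cases $Q(T)$ is connected and simply connected. Write $Q$ for $Q(T)$ when $T$ is the whole $1$-skeleton.

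For each forest $U$ in $Q$, let $D(U) \subset G_{k+2}(\sigma)$ be the full simplex on the placements which collapse $U$. It is contractible, and it shrinks as $U$ grows. By the carrier lemma there is a map $\iota \co Q \to G_{k+2}(\sigma)$ which sends each chain of forests into $D(U)$, where $U$ is the smallest member of the chain.

We may assume that $\alpha$ is simplicial. For a simplex $s$ of $S^j$, let $T_s$ be the spanning graph of edges collapsed by all the vertices of $\alpha(s)$, and let
\[ E(s) = \bigcup_{U \in Q(T_s)} D(U). \]
Every $D(U)$ in this union contains $\alpha(s)$, so $E(s)$ is a cone. If $s \subset s'$, then $Q(T_s) \supset Q(T_{s'})$ and $E(s) \supset E(s') \supset \alpha(s')$.

We therefore get two carriers on the barycentric subdivision of $S^j$, assigning $Q(T_{s_0})$ and $E(s_0)$ respectively to a simplex $s_0 \subset \cdots \subset s_l$. Choose a map $\beta \co S^j \to Q$ carried by the first. Then $\alpha$ and $\iota \circ \beta$ are both carried by the second, and so are homotopic. But $\beta$ is null-homotopic.
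\end{proof}

These lemmas give the straightening we want.

\begin{theorem} \label{T:Straighten}
The map $\phi$ is homotopic to a map $h \co X \to M$ which is Lipschitz on each $\sigma \times F_\sigma$, and whose restriction to $\{y\} \times F_\sigma$ has area at most $4\pi(g(f)+8)$ for every triangle $\sigma$ and every point $y$ of $\sigma$, including its boundary points.
\end{theorem}

\begin{proof}
We choose piecewise linear maps $\alpha_\sigma \co \sigma \to G_{8 \dim \sigma}(\sigma)$ such that $\alpha_\sigma|_\tau = p^* \circ \alpha_\tau$ for each face $\tau$. Over a vertex, take a placement which collapses a maximal forest. Over an edge, the boundary values lie in $G_6$, and Lemma~\ref{L:Connected} extends them in $G_8$. Over a triangle, the boundary values form a loop in $G_{14}$, and the same lemma extends it in $G_{16}$.

A point $\sum t_a u_a$ of $G_k(\sigma)$ determines a single placement, by sending each vertex $x$ to the point of $\widetilde M$ which minimizes $\sum t_a\, d(\,\cdot\,, u_a(x))^2$. Because $\widetilde M$ is simply connected and nonpositively curved, this point is unique and depends smoothly on the $t_a$. The resulting placement collapses every edge which is collapsed by all the $u_a$, so its defect is at most $k$. This averaging commutes with $p^*$.

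Let $u_\sigma(y)$ be the placement determined by $\alpha_\sigma(y)$, and define $h(y,x) = h_{u_\sigma(y)}(x)$ on $\sigma \times F_\sigma$. By~(\ref{E:Natural}) these maps fit together to give a continuous map on $X$. The area bound is Lemma~\ref{L:Area} with $k=16$. Finally, $h$ and $\phi$ both lift to equivariant maps $\widetilde X \to \widetilde M$, so they are homotopic along geodesics.
\end{proof}

The second step is easier to carry out with simplicial chains. All chains and cochains will have integer coefficients, and $\|\cdot\|$ denotes the sum of the absolute values of the coefficients.

\begin{lemma} \label{L:Chains}
Let $Y$ be a closed, connected, oriented Riemannian $4$-manifold with a smooth triangulation. There is a constant $C$, depending only on $Y$, with the following property. Let $Y'$ be a connected finite cover of $Y$, and let $\psi \co M \to Y'$ be a smooth map which multiplies $2$-dimensional areas by at most $\lambda>0$. Then there are a triangulation of $\Sigma$ and homomorphisms $P \co C_j(\Sigma) \to C_{j+2}(Y')$ such that
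\[ \partial P = P \partial, \qquad P[\Sigma] = \deg(\psi \circ \phi)\, [Y'], \qquad \|P(\rho)\| \leq C \lambda\, (g(f)+8) \]
for every simplex $\rho$ of $\Sigma$.
\end{lemma}

\begin{proof}
The products of simplices in the spaces $\sigma \times F_\sigma$ make $X$ a CW complex. Its fundamental cycle is $\sum \sigma \times z_\sigma$, where $\sigma$ runs over the triangles and $z_\sigma$ is the fundamental cycle of the surface $F_\sigma$. Since this is a cycle, the two triangles $\sigma, \sigma'$ on an edge $\tau$ satisfy $p_* z_\sigma = p_* z_{\sigma'}$ in $C_2(F_\tau)$. By going around a vertex we see that, for every simplex $\tau$, the cycle $z_\tau = p_* z_\sigma$ is independent of the triangle $\sigma \supset \tau$.

Take $h$ from Theorem~\ref{T:Straighten}, and subdivide $\Sigma$. If $\rho$ is a simplex of the subdivision and $\tau$ is the smallest old simplex containing it, define the integral current
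\[ Z(\rho) = (\psi \circ h)_* (\rho \times z_\tau) \]
in $Y'$. Then $\partial Z = Z \partial$ and $Z[\Sigma] = \deg(\psi \circ \phi)[Y']$.

Put $A = 4\pi\lambda(g(f)+8)$. If $\rho$ is a vertex, lying in an old triangle $\sigma$, then $Z(\rho)$ is the image of $\rho \times z_\sigma$ and so has mass at most $A$. Since $h$ is Lipschitz on each product, the masses of the $Z(\rho)$ with $\dim \rho > 0$ tend to zero uniformly with the mesh. Choose the subdivision so fine that these masses are also at most $A$.

We now apply the Federer--Fleming deformation theorem (\cite{ff}; see~\cite[\S 10.3]{epstein} for triangulated manifolds). It says that an integral current $a$ in $Y'$ whose boundary is a simplicial chain can be written as $a = P + \partial H$, with $P$ a simplicial chain, $H$ an integral current, and
\[ \|P\| + \mass(H) \leq C_0 \bigl( \mass(a) + \|\partial a\| \bigr). \]
The constant depends only on the shapes of the simplices, so it is the same for all covers of $Y$.

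By induction on $\dim \rho$, use this theorem to define $P(\rho)$ and $H(\rho)$ so that
\[ Z(\rho) - H(\partial \rho) = P(\rho) + \partial H(\rho). \]
This is possible because, by the same equation for the faces of $\rho$, the left side has boundary $P(\partial \rho)$. That also shows $\partial P = P \partial$. The induction has three stages and a simplex has at most three facets, so $\|P(\rho)\|$ is at most a constant times $A$. Summing over the triangles shows that $P[\Sigma]$ is a simplicial $4$-cycle homologous to $Z[\Sigma]$, and hence equal to $\deg(\psi \circ \phi)[Y']$.
\end{proof}

Theorem~\ref{T:Linear} needs two results from the literature. Write $|x|$ for the number of simplices in the support of a cochain $x$.

\begin{enumerate}
\item[(a)] {\em There are a finite connected simplicial complex $K$, a tower of connected covers $K_i \to K$ of finite degrees $d_i \to \infty$, and a constant $L$, with the following property. If $x$ is an integral $1$-cocycle or an integral $2$-coboundary on $K_i$, then $x = \delta b$ for an integral cochain $b$ with $|b| \leq L|x|$.}

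One takes a tower of Ramanujan complexes~\cite{lsv} of fixed, sufficiently large dimension and thickness. The assertion for coboundaries is their cosystolic expansion in degrees $0$ and $1$. This was proved for $\Z/2$ coefficients in~\cite{kkl,ek}, and for arbitrary abelian coefficients by Kaufman and Mass~\cite{km} and by Dikstein and Dinur~\cite{dd}. (The weighted norm used there is uniformly comparable to $|x|/d_i$.) Every integral $1$-cocycle is a coboundary because $\pi_1(K_i)$ has property~(T).

\item[(b)] {\em Every closed, connected, oriented $4$-manifold is the target of a map of nonzero degree from a closed oriented hyperbolic $4$-manifold.}

This is a theorem of Gaifullin~\cite{gaifullin}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{T:Linear}]
Let $K^{(2)}$ be the $2$-skeleton of the complex in~(a), and let $Y$ be the boundary of an oriented $5$-dimensional $2$-handlebody homotopy equivalent to $K^{(2)}$. Then $\pi_1(Y) \cong \pi_1(K)$. Since $K^{(2)}$ is $2$-dimensional, this isomorphism is induced by a map $\theta \co K^{(2)} \to Y$. Give $Y$ a metric and a smooth triangulation, and make $\theta$ cellular with respect to the {\em dual} cell decomposition. Let $Y_i$ be the cover of $Y$ corresponding to $K_i$, and let $\theta_i \co K_i^{(2)} \to Y_i$ be the lift of $\theta$.

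Poincar\'e duality identifies simplicial $(4-j)$-chains on $Y_i$ with $j$-cochains on the dual cells. Pulling these back by $\theta_i$, and adjusting signs, gives maps
\[ I \co C_{4-j}(Y_i) \to C^j(K_i), \qquad j=0,1,2, \]
such that $I \partial = \delta I$ on $C_4$ and $C_3$, and $I[Y_i]$ is the constant function $1$. Because $\theta_i$ is the lift of a fixed map, $|I(a)| \leq C_1 \|a\|$ with $C_1$ independent of $i$.

By~(b), choose a closed hyperbolic manifold $M$ and a smooth map $\psi \co M \to Y$ of nonzero degree. Let $M_i$ be the cover of $M$ corresponding to $\psi_*^{-1}(\pi_1 Y_i)$, and let $\psi_i \co M_i \to Y_i$ be the lift of $\psi$. The degree $m_i$ of $M_i \to M$ is at most $d_i$, and $d_i \deg \psi_i = m_i \deg \psi$. So $\deg \psi_i \neq 0$, and
\[ d_i / |\deg \psi| \leq m_i \leq d_i. \]
All the $\psi_i$ multiply areas by at most the same constant $\lambda$.

Now let $\phi \co X \to M_i$ have nonzero degree, and let $f \co X \to \Sigma$ be a Morse $2$-function. Apply Lemma~\ref{L:Chains} to $\psi_i$, and put $x = I \circ P$. Thus $x$ assigns a $2$-cochain on $K_i$ to each vertex $v$ of $\Sigma$, a $1$-cochain to each edge $e$, and a $0$-cochain to each triangle $t$. These satisfy
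\[ \delta x(e) = x(\partial e), \qquad \delta x(t) = x(\partial t), \qquad x[\Sigma] = \deg(\psi_i \circ \phi) \neq 0. \]
Each of these cochains has support of size at most
\[ s = C_2\,(g(f)+8), \]
where $C_2 = C_1 C \lambda$ is independent of $i$, $X$, $\Sigma$ and $f$.

Fix a vertex $v_0$ of $\Sigma$. For any vertex $v$, summing along an edge path shows that $x(v) - x(v_0)$ is a coboundary. By~(a) there is a $1$-cochain $b(v)$ with
\[ \delta b(v) = x(v) - x(v_0), \qquad |b(v)| \leq 2Ls. \]
For an edge $e$, the cochain $x(e) - b(\partial e)$ is then a $1$-cocycle. By~(a) again there is a $0$-cochain $b(e)$ with
\[ \delta b(e) = x(e) - b(\partial e), \qquad |b(e)| \leq L(1+4L)s. \]
For a triangle $t$, the cochain $x(t) - b(\partial t)$ is therefore a $0$-cocycle, that is, a constant function on the vertices of $K_i$. The sum of these constants over all triangles is
\[ x[\Sigma] - b(\partial[\Sigma]) = x[\Sigma] \neq 0. \]
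So one of them is nonzero, and its support is the whole vertex set of $K_i$. Comparing this with the bounds above gives
\[ d_i \leq (1 + 3L + 12L^2)\, C_2\, (g(f)+8). \]
Since $\Vol(M_i) \leq d_i \Vol(M)$ and $d_i \to \infty$, the theorem follows once finitely many terms of the tower are discarded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Ball}]
By taking $c$ small we may assume $R \geq 2$. Use polar coordinates $(r,\omega)$ on an embedded ball of radius $R$ in $M$, and also about the north pole of the unit sphere $S^4$. Fix a smooth function $\eta \co \R \to [0,\pi]$ which is $0$ near $(-\infty,0]$ and $\pi$ near $[1,\infty)$. Define a degree one map $\psi \co M \to S^4$ by
\[ \psi(r,\omega) = (\eta(r-R+1), \omega) \]
on the ball, sending the rest of $M$ to the south pole.

The derivative of $\psi$ vanishes outside the shell $R-1 \leq r \leq R$. On the shell it is bounded in the radial direction. By the Rauch comparison theorem it is at most $1/\sinh(R-1)$ in the orthogonal directions. So $\psi$ multiplies areas by at most $\lambda = C_3 e^{-R}$, for a universal constant $C_3$.

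Apply Lemma~\ref{L:Chains} with $Y = Y' = S^4$. Since $P[\Sigma] \neq 0$, some $P(\rho)$ is a nonzero integral chain. Hence $1 \leq C C_3\, e^{-R} (g(f)+8)$.
\end{proof}

We finish with two examples which mark the limits of Theorem~\ref{T:Linear}. The first shows that the choice of tower matters, and the second that the genera of the components of a fiber must be added.

Let $N$ be a closed hyperbolic $4$-manifold with $b_1(N)>0$; such manifolds exist by~\cite{millson}. Choose a Morse $2$-function from $N$ to an open annulus in $S^2$ which is onto on $\pi_1$. Pulling back the $d$-fold cover of the annulus gives a Morse $2$-function on a $d$-fold cyclic cover of $N$, again with values in an annulus, and with exactly the same fibers. The volume, Euler characteristic and simplicial volume of these covers grow linearly, while $g(f)$ stays constant. So none of these invariants can account for Theorem~\ref{T:Linear}. Here all of the complexity goes into the fold curves.

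Next, in the notation of the proof of Theorem~\ref{T:Linear}, compose $M \to Y \to K^{(2)}$ with a generic simplexwise linear map $K^{(2)} \to \R^2$, which is finite-to-one. Let $f$ be a Morse $2$-function close to the composite. Each component of a fiber of $f$ has small image in $K^{(2)}$, so it has a neighborhood which lifts homeomorphically to every $M_i$. Lifting $f$ and perturbing slightly gives Morse $2$-functions on the $M_i$ for which every {\em component} of every fiber has bounded genus. By~\cite{gk1} they are homotopic, as maps to $S^2$, to Morse $2$-functions with connected fibers. However this is done, it creates a connected fiber whose genus is at least $c \Vol(M_i)$.

Both of our lower bounds depend only on the image of $[X]$ in $H_4(\pi_1 X)$, so they say nothing about the smooth structure of $X$. That suggests a question which we cannot answer: Is there one number $g$ such that every closed, simply connected, smooth $4$-manifold has a Morse $2$-function with all fibers of genus at most $g$, or can an exotic structure force large fibers too?

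\begin{thebibliography}{99}

\bibitem{bcw} D. Bachman, D. Cooper and M. White, {\em Large embedded balls and Heegaard genus in negative curvature}, Algebr. Geom. Topol. 4 (2004).

\bibitem{badersauer} U. Bader and R. Sauer, {\em Uniform waist inequalities in codimension two for manifolds with Kazhdan fundamental group}, preprint (2024).

\bibitem{baykursaeki} R. \.I. Baykur and O. Saeki, {\em Simplifying indefinite fibrations on $4$-manifolds}, Trans. Amer. Math. Soc. 376 (2023); arXiv:1705.11169.

\bibitem{bjorner} A. Bj\"orner, {\em Topological methods}, in Handbook of Combinatorics, Elsevier (1995).

\bibitem{dd} Y. Dikstein and I. Dinur, {\em Coboundary and cosystolic expansion without dependence on dimension or degree}, Proc. APPROX/RANDOM (2024).

\bibitem{dkw} D. Dotterrer, T. Kaufman and U. Wagner, {\em On expansion and topological overlap}, Geom. Dedicata 195 (2018).

\bibitem{epstein} D. Epstein, J. Cannon, D. Holt, S. Levy, M. Paterson and W. Thurston, {\em Word Processing in Groups}, Jones and Bartlett (1992).

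\bibitem{ek} S. Evra and T. Kaufman, {\em Bounded degree cosystolic expanders of every dimension}, J. Amer. Math. Soc. 37 (2024).

\bibitem{ff} H. Federer and W. Fleming, {\em Normal and integral currents}, Ann. of Math. 72 (1960).

\bibitem{fl} M. Fr\k{a}czyk and B. Lowe, {\em Minimal submanifolds and waists of locally symmetric spaces}, preprint (2024).

\bibitem{fh} M. Freedman and J. Hillman, {\em Width of codimension two knots}, J. Knot Theory Ramifications 29 (2020).

\bibitem{gaifullin} A. Gaifullin, {\em Universal realisators for homology classes}, Geom. Topol. 17 (2013).

\bibitem{gk1} D. Gay and R. Kirby, {\em Indefinite Morse $2$-functions; broken fibrations and generalizations}, Geom. Topol. 19 (2015); arXiv:1102.0750.

\bibitem{gk} D. Gay and R. Kirby, {\em Reconstructing $4$-manifolds from Morse $2$-functions}, Geom. Topol. Monogr. 18 (2012); arXiv:1202.3487.

\bibitem{gromov1} M. Gromov, {\em Singularities, expanders and topology of maps. Part 1: Homology versus volume in the spaces of cycles}, Geom. Funct. Anal. 19 (2009).

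\bibitem{gromov2} M. Gromov, {\em Singularities, expanders and topology of maps. Part 2: From combinatorics to topology via algebraic isoperimetry}, Geom. Funct. Anal. 20 (2010).

\bibitem{iy} H. Inoue and K. Yano, {\em The Gromov invariant of negatively curved manifolds}, Topology 21 (1982).

\bibitem{kkl} T. Kaufman, D. Kazhdan and A. Lubotzky, {\em Isoperimetric inequalities for Ramanujan complexes and topological expanders}, Geom. Funct. Anal. 26 (2016).

\bibitem{km} T. Kaufman and D. Mass, {\em Unique-neighbor-like expansion and group-independent cosystolic expansion}, Proc. ISAAC (2021).

\bibitem{lackenby} M. Lackenby, {\em Heegaard splittings, the virtually Haken conjecture and property $(\tau)$}, Invent. Math. 164 (2006).

\bibitem{lekili} Y. Lekili, {\em Wrinkled fibrations on near-symplectic manifolds}, Geom. Topol. 13 (2009).

\bibitem{lsv} A. Lubotzky, B. Samuels and U. Vishne, {\em Explicit constructions of Ramanujan complexes of type $\tilde A_d$}, European J. Combin. 26 (2005).

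\bibitem{millson} J. Millson, {\em On the first Betti number of a constant negatively curved manifold}, Ann. of Math. 104 (1976).

\bibitem{shiota} M. Shiota, {\em Thom's conjecture on triangulations of maps}, Topology 39 (2000).

\bibitem{verona} A. Verona, {\em Stratified Mappings: Structure and Triangulability}, Lecture Notes in Math. 1102, Springer (1984).

\end{thebibliography}

\end{document}
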